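\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
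\newcommand{\cY}{\mathcal Y}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Milnor's conjecture for bundle automorphisms]{Milnor's isomorphism conjecture for H\"older automorphisms of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any Lie group and $Q$ a principal $G$-bundle over a closed manifold of positive dimension. For $0<\alpha<1$ consider the automorphisms of $Q$ which cover $C^1$ diffeomorphisms and have H\"older exponent greater than $\alpha$. We prove that this group satisfies Milnor's isomorphism conjecture in all degrees: its cohomology as a discrete group, with finite coefficients, is that of the classifying space $B\Aut(Q)$. The caloron classes show that the corresponding statement with real coefficients is false.
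\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q\to X$ be a principal $G$-bundle. The general caloron correspondence of Hekmati, Murray and Vozzo \cite{HMV} identifies $\Aut(Q)$-bundles with families of $G$-bundles, and they use it to obtain characteristic classes of gauge group bundles by integrating Chern--Weil forms over $X$. Behind such constructions lies the problem of finding \emph{all} the characteristic classes. For flat bundles this means computing the cohomology of the structure group with the discrete topology, which we indicate by a superscript $\delta$.

When $X$ is a point, Milnor \cite{Mil} conjectured that $BG^\delta\to BG$ is an isomorphism on homology with finite coefficients; see also \cite{FM}. He proved this for solvable groups. Suslin \cite{Sus} proved it for the stable general linear groups, and Fischer \cite{Fis} for the stable general linear groups of rings of continuous functions. For $GL_N$ it is known in a range of degrees growing with $N$, see \cite{GKR}. A general proof is claimed in the preprint \cite{Amr}, but later work such as \cite{GKR} treats the conjecture as open. At the other extreme, when $G$ is trivial, the comparison map is an integral homology isomorphism for homeomorphisms, by Mather and Thurston \cite{Mat,Thu}, and for $C^1$ diffeomorphisms, by Tsuboi \cite{Tsu}.

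In this paper we prove Milnor's statement for every $G$, every $Q$ and every degree as soon as $\dim X>0$, for automorphisms of H\"older class with exponent as close to one as we please. The closest earlier results are those of Mather and Tsuboi, Nariman's study \cite{Nar} of how the homology of $G^\delta$ dies in diffeomorphism groups, and the acyclicity of labelled Thompson groups \cite{PW}. Our situation differs from that of the acyclicity theorems in that the integral statement is false, so that infinite repetition cannot be enough. It differs from the stable case in that there is no algebraic $K$-theory to call on, and we must manage without knowing the homology of $G^\delta$.

The idea is the following. Subdividing a cycle makes its simplices small, but produces too many of them to be summed in a H\"older norm. Small gauge transformations modulo much smaller ones form a uniquely divisible nilpotent group, which has no homology with finite coefficients. So the cycle can be filled up to very small errors. We confine the errors to tiny, widely separated balls, on which the larger gauge transformations are almost constant, and remove them by induction on the degree. The cycle which remains is small enough to be summed. Infinite repetition, fragmentation and the use of repeated subdivision come from \cite{Mat}, \cite{Thu} and \cite{Tsu}. The bookkeeping is modelled on the presheaves with transfers of \cite{SV} and on the description of infinite sums by a shift operator in \cite{CS}.

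Section \ref{sec:description} states the result. Section \ref{sec:weighted} sets up the two tools we need. The main work is in Section \ref{sec:local}, which proves a local vanishing result, Theorem \ref{thm:local}. In Section \ref{sec:global} we deduce the main Theorem \ref{thm:main}, and in Section \ref{sec:classes} we apply it to the caloron classes.

\section{Description of the results}
\label{sec:description}

Fix a finite-dimensional Lie group $G$, a closed smooth manifold $X$ of dimension $n\geq1$ and a smooth principal $G$-bundle $Q\to X$. Fix also a prime $\ell$ and put $\FF=\mathbb Z/\ell$. Homology has coefficients in $\FF$ unless we say otherwise, and \emph{acyclic} means $\FF$-acyclic.

\begin{definition}
For $0<\alpha<1$ let $\Aut^\alpha(Q)$ be the group of $G$-equivariant homeomorphisms of $Q$ which cover a $C^1$ diffeomorphism of $X$ and are given in local trivialisations by $G$-valued functions which are H\"older of some exponent greater than $\alpha$. We topologise it using the compact-open topology on $Q$ together with the $C^1$ topology on $X$.
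\end{definition}

The homomorphism $\Aut^\alpha(Q)\to\Diff^1(X)$ has a section near the identity, given by parallel transport along short geodesics. It is therefore a principal bundle over an open subgroup, with fibre the H\"older gauge group. Smoothing in the base and in the fibre shows that the inclusion of the smooth group $\Aut(Q)$ in $\Aut^\alpha(Q)$ is a weak homotopy equivalence.

\begin{theorem}
\label{thm:main}
For every $0<\alpha<1$ and every prime $\ell$ the homotopy fibre of
$$
B\Aut^\alpha(Q)^\delta\longrightarrow B\Aut^\alpha(Q)\simeq B\Aut(Q)
$$
is acyclic. In particular, in all degrees,
$$
H^*(B\Aut(Q);\mathbb Z/\ell)\cong H^*(B\Aut^\alpha(Q)^\delta;\mathbb Z/\ell).
$$
The same holds for every open subgroup of $\Aut^\alpha(Q)$.
\end{theorem}

So a characteristic class of flat $\Aut^\alpha(Q)$-bundles with finite coefficients depends only on the underlying topological bundle, and no non-zero topological class vanishes on all flat bundles.

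\begin{remark}
The theorem does not settle Milnor's conjecture for $G$ itself, or for the group of smooth automorphisms. The proof needs $n\geq1$ and it needs the freedom to lower a H\"older exponent slightly. It does show that any homology class of the smooth group $\Aut(Q)^\delta$ which dies in $B\Aut(Q)$ already dies in $\Aut^\alpha(Q)^\delta$, for all $\alpha<1$.
\end{remark}

Apart from standard algebraic topology we use only the following result. It follows from the Mather--Thurston theorem and Tsuboi's theorem that the classifying space for framed $C^1$ Haefliger structures is contractible.

\begin{theorem}[\cite{Thu,Tsu}]
\label{thm:tsuboi}
The homotopy fibre of $B\Diff^1(X)^\delta\to B\Diff^1(X)$ has the integral homology of a point.
\end{theorem}

\section{Weighted sets and sparse supports}
\label{sec:weighted}

We need to fill infinitely many cycles with uniform estimates. To do this we treat a family of automorphisms as a single group element.

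\subsection{Presheaves on weighted sets}

A \emph{weighted set} is a countable set $I$ with a positive function $i\mapsto w_i$ which tends to zero. Limits are taken outside finite subsets, \emph{almost all} means all but finitely many, and constants in $O(\cdot)$ do not depend on the index. Put $L_i=\log(1/w_i)$. A \emph{morphism} $p\colon J\to I$ is a map for which $w_{p(j)}/w_j$ is bounded above and away from zero. Notice that it has finite fibres. Presheaves will be presheaves on this category, and we identify a weighted set with the presheaf it represents.

If $\cX$ is a simplicial presheaf and $A$ a presheaf of $\FF$-vector spaces, put
$$
H^k(\cX;A)=\Hom(\FF[\cX],A[k]),
$$
computed in the derived category of presheaves. Call a map an \emph{$A$-equivalence} if it induces isomorphisms on these groups. We recall three formal facts.
\begin{itemize}
\item If $K$ is a semi-simplicial weighted set, $H^*(K;A)$ is the cohomology of the complex $A(K_\bullet)$, because the presheaves $\FF[K_q]$ are projective.
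\item A map which is a homology isomorphism on sections over every $I$ is an $A$-equivalence. So is a homotopy colimit of $A$-equivalences, and in particular a simplicial map which is an $A$-equivalence in each degree.
\item If a complex $C$ of presheaves has no homology below degree $k$, then $\Hom(C,A[k])=\Hom(H_kC,A)$.
\end{itemize}

Let $R\colon I\to\NN$ be a function. For a morphism $J\to I$ let $J_{\leq R}$ be the set of pairs $(j,c)$, where $c$ is an integer with $0\leq c\leq R(j)$, weighted by $w_j$. Define $J_{<R}$ similarly.

\begin{definition}
We say that $A$ is \emph{exact along} $R$ if for every $J\to I$ the sequence
$$
0\to A(J)\to A(J_{\leq R})\xrightarrow{d}A(J_{<R})\to0
$$
is exact, where $d$ is the difference of the pullbacks by $c\mapsto c+1$ and $c\mapsto c$.
\end{definition}

Such coefficients do not see a subgroup which can be contracted in $R$ steps. This is not an empty condition, as $R$ may be unbounded.

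\begin{proposition}
\label{prop:contract}
Let $\cK$ be a normal subpresheaf of a presheaf of groups $\cH$. Suppose that for each $I$ we have a function $R$ along which $A$ is exact, and elements $h(u,c)\in\cK(J)$, defined for $J\to I$, $u\in\cK(J)$ and integer-valued functions $0\leq c\leq R$ on $J$. Suppose they are natural in $J$ over $I$ and that
$$
h(u,0)=1,\qquad h(u,R)=u,\qquad h(u,c)=h(u,c+1)\quad\text{if }c<R.
$$
Then $B\cH\to B(\cH/\cK)$ is an $A$-equivalence.
\end{proposition}

\begin{proof}
If $\cX\to\cY$ is a map to a presheaf of sets, then $\cX$ is the homotopy colimit of the pullbacks $I\times_\cY\cX$ over the category of maps $I\to\cY$. So $\cX\to\cY$ is an $A$-equivalence provided all the maps $I\times_\cY\cX\to I$ are. Apply this to $\cH^q\to(\cH/\cK)^q$. Sections over $I$ lift, so each pullback is isomorphic to $\cX=I\times\cK^q$. It suffices to show that $\cX\to I$ is an $A$-equivalence.

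Let $\mathbb I$ be the graph with vertices $I_{\leq R}$ and edges $I_{<R}$, regarded as a simplicial presheaf over $I$. Exactness says that $J\times_I\mathbb I\to J$ is an $A$-equivalence for all $J\to I$. By the same criterion so is $\cX\times_I\mathbb I\to\cX$, and hence its two sections $c=0$ and $c=R$ agree on cohomology. Applying $h$ in each factor defines a map $\cX\times_I\mathbb I\to\cX$. On these two sections it is $\cX\to I\to\cX$ and the identity respectively, which gives the result.
\end{proof}

\subsection{Sparse supports}

In this subsection $X$ is either a closed Riemannian manifold or $\RR^n$. Fix $t>0$ and put $\zeta_i=w_i^t$.

\begin{definition}
A family $(Z_i)_{i\in I}$ of subsets of $X$ is \emph{sparse} if there are a constant $N$, numbers $1\leq\kappa_i=L_i^{o(1)}$ and sets $F_i\subset X$ such that, for almost all $i$, the set $Z_i$ lies within distance $\kappa_i\zeta_i$ of $F_i$, and every ball of radius $L_i\zeta_i$ contains at most $N$ points of $F_i$.
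\end{definition}

Sparseness is preserved by finite unions, by uniformly bi-Lipschitz maps and by pullback along morphisms.

\begin{lemma}
\label{lem:balls}
Let $(Z_i)$ be a sparse family of compact sets. For almost all $i$ there are finitely many disjoint balls $B(z,r_z)$, each meeting $Z_i$, with $\zeta_i\leq r_z\leq L_i^{o(1)}\zeta_i$, such that the balls $B(z,r_z/\log L_i)$ cover $Z_i$. The unions of the balls $B(z,r_z)$ form a sparse family.
\end{lemma}

\begin{proof}
Drop the index and put $\Omega=\log L$. Begin with those balls $B(z,2\kappa\zeta)$, $z\in F$, which meet $Z$. If two balls $B(z,\rho)$ and $B(z',\rho')$, with $\rho\geq\rho'$, intersect after enlargement by the factor $\Omega$, replace both by $B(z,3\Omega\rho)$. Repeat for as long as possible. A ball formed from $m$ of the original ones has radius at most $2\kappa\zeta(3\Omega)^{m-1}$. At the first occurrence of $m>N$ we would have $m\leq2N$, so this radius would be less than $L\zeta$, a contradiction. So $m\leq N$ throughout. Now enlarge the final balls by the factor $\Omega$.
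\end{proof}

\begin{lemma}
\label{lem:colours}
There are integers $R_i=O(L_i^n)$ and functions $\chi_{i,c}\colon X\to[0,1]$, for $0\leq c\leq R_i$, with Lipschitz constants $O(1/\zeta_i)$, such that $\chi_{i,0}=0$, $\chi_{i,R_i}=1$, and the supports of $\chi_{i,c+1}-\chi_{i,c}$ form a sparse family on $I_{<R}$.
\end{lemma}

\begin{proof}
Take a maximal $\zeta_i$-separated set and the usual partition of unity subordinate to the balls of radius $2\zeta_i$ about its points. Each point has $O(L_i^n)$ others within distance $3L_i\zeta_i$. So the set can be coloured with $O(L_i^n)$ colours in such a way that points of the same colour are at least $3L_i\zeta_i$ apart. Let $\chi_{i,c}$ be the sum of the functions belonging to the first $c$ colours.
\end{proof}

\section{The homology of small automorphisms}
\label{sec:local}

\subsection{The local theorem}

Write an automorphism of $\RR^n\times G$ as a pair $(f,u)$ acting by $(x,g)\mapsto(f(x),u(x)g)$, so that
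$$
(f,u)(f',u')=(f\circ f',(u\circ f')u').
$$
Its support is the closure of the set where $f(x)\neq x$ or $u(x)\neq1$. If $u$ takes values near the identity let $|u|$ be the supremum norm of $\log u$ and let $\|u\|_\beta$ be its $C^\beta$ norm.

\begin{definition}
For $0<\alpha<1$ and $a>0$ let $\cA^\alpha_a(I)$ consist of the families $(f_i,u_i)_{i\in I}$, with $f_i$ a $C^1$ diffeomorphism, such that
\begin{enumerate}
\item the supports lie in balls about the origin whose radii tend to zero;
\item $\sup|Df_i-1|$ tends to zero; and
\item for some $0<\ep<1-\alpha$ we have $\|u_i\|_{\alpha+\ep}\leq w_i^{a+\ep}$ for almost all $i$.
\end{enumerate}
Two families are identified if they agree for almost all $i$.
\end{definition}

Constant factors, and factors $w_i^{-o(1)}$, can be absorbed in (3) by decreasing $\ep$. It follows that $\cA^\alpha_a$ is a presheaf of groups. It is the increasing union of the subpresheaves $\cA^{\alpha+\ep}_{a+\ep}$. A relatively compact family of elements of $G$, indexed by $I$, acts on $\cA^\alpha_a(I)$ by conjugation. We call this the action of \emph{constants}.

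\begin{theorem}
\label{thm:local}
The discrete groups $\cA^\alpha_a(I)$ are all acyclic.
\end{theorem}

The proof occupies the rest of this section. It is carried out first for trivial $G$ and then for general $G$, each time by induction on the degree. So fix $k\geq1$, assume that all the groups $\cA^\alpha_a(I)$ have vanishing reduced homology below degree $k$, and put
$$
A^\alpha_a(I)=H_k(\cA^\alpha_a(I)).
$$
The K\"unneth formula gives
\begin{equation}
\label{eq:kunneth}
A^\alpha_a(I\sqcup I')=A^\alpha_a(I)\oplus A^\alpha_a(I').
\end{equation}
We will often use the fact that two homomorphisms agree on homology if they are conjugate on each finitely generated subgroup.

\subsection{Construction of the transfers}

Let $\pi\colon J\to I$ be any map between weighted sets. Its fibres may be infinite. A \emph{numbering of type} $(b,a)$ is a function $e\colon J\to\NN$ which tends to infinity, is injective on each fibre, and satisfies
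$$
e(j)^4w_j^b=O(w_{\pi(j)}^a).
$$

\begin{proposition}
\label{prop:transfer}
If $\pi$ has a numbering of type $(b,a)$ there is a homomorphism $\pi_!\colon A^\alpha_b(J)\to A^\alpha_a(I)$ with the following properties.
\begin{enumerate}
\item It is independent of the numbering, and so invariant under isomorphisms of weighted sets over $I$.
\item For a finite partition of $J$ it is the sum of the transfers of the restrictions to the parts.
\item If $\pi$ is the identity map of the underlying sets, it is induced by inclusion.
\item It commutes with base change along morphisms $I'\to I$, with the action of constants indexed by $I$, and with the inclusions given by increasing $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing the weights by their powers we may take $a=b=1$. Let $\mathbf e$ be the first basis vector, let $B=B(0,1/8)$ and put
$$
\phi_m(x)=m^{-1}\mathbf e+m^{-2}x.
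$$
The balls $\phi_m(2B)$, $m\geq2$, are disjoint. If $\psi=(\psi_j)$ is a family of similarities for which the balls $\psi_j(B)$ are disjoint as $j$ runs over each fibre, define
$$
\Sigma(\psi)(y)_i=\prod_{\pi(j)=i}\psi_jy_j\psi_j^{-1}.
$$
For almost all $i$ the factors have disjoint supports. Conjugation by a similarity does not change $\sup|Df-1|$, so the diffeomorphisms converge in the $C^1$ topology. If $\psi_j$ has ratio $\lambda_j\leq1$ it multiplies H\"older norms by at most $\lambda_j^{-1}$. Moreover the H\"older norm of a sum of functions with disjoint supports is at most a constant times the supremum of their norms. So $\Sigma(\psi)$ is a homomorphism $\cA^\alpha_1(J)\to\cA^\alpha_1(I)$ whenever the resulting supports shrink to the origin and
\begin{equation}
\label{eq:ratio}
\lambda_j^{-1}w_j=O(w_{\pi(j)}).
\end{equation}
Define $\pi_!=\Sigma(\phi_e)_*$. Property (2) follows from \eqref{eq:kunneth}, and (4) holds already for the homomorphisms. We prove (1) and (3) in three steps.

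First we construct a shift. Let $\mu(x)=x/(1+x_1)$, let $\chi$ be a smooth function supported in $2B$ and equal to one on $B$, and near the origin put
$$
\tau=\mu+\sum_{m\geq2}(\chi\circ\phi_m^{-1})\,(\phi_{m+1}\phi_m^{-1}-\mu).
$$
The last bracket vanishes at $\phi_m(0)$ and has derivative $O(1/m)$ on $\phi_m(2B)$. So the $m$th term has $C^1$ norm $O(1/m)$. Thus $\tau$ is $C^1$, $\tau(0)=0$, $D\tau(0)=1$ and $\tau\phi_m=\phi_{m+1}$ on $B$. Given radii $r_i\to0$, cutting off $\tau-\id$ at scale $r_i$ yields an element of $\cA^\alpha_1(I)$ which agrees with $\tau$ on $B(0,r_i)$.

Now suppose that either $\psi=\phi_e$, or $\pi$ and $\psi$ are identities. Let $m\leq m'$ be functions $J\to\NN$ tending to infinity such that $\phi_{m'}\psi$ satisfies \eqref{eq:ratio}. We claim that
\begin{equation}
\label{eq:slide}
\Sigma(\phi_m\psi)_*=\Sigma(\phi_{m'}\psi)_*.
\end{equation}
Pull a class back to $J'=\{(j,r):m(j)\leq r\leq m'(j)\}$, weighted by $w_j$, and apply $\Sigma(\phi_r\psi_j)_*$. Calculate the result using \eqref{eq:kunneth} and the two partitions
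$$
J'=\{r<m'\}\sqcup\{r=m'\}=\{r=m\}\sqcup\{r>m\}.
$$
The contributions of $\{r<m'\}$ and $\{r>m\}$ are conjugate by the shift. Cancelling them gives \eqref{eq:slide}.

Second, let $\pi$ be the identity and let $m\to\infty$ be any function such that $\phi_m$ satisfies \eqref{eq:ratio}. We show that $\Sigma(\phi_m)_*$ is induced by inclusion, which includes (3). Translations tending to zero can be cut off so as to belong to $\cA^\alpha_1(I)$ and be unchanged on any given shrinking balls. Hence $\Sigma(\phi_m)_*=D_m$, where $D_m$ is the map on homology induced by dilation with ratio $m^{-2}$. Given a class $y$, choose $m_0\to\infty$ so slowly that $m_0=w^{-o(1)}$ and that the supports in a cycle representing $y$ still shrink after enlargement by $m_0^2$. Then $y=D_{m_0}y_0$, where $y_0$ is a class for the weight $m_0^{-2}w$. By \eqref{eq:slide} we have in $A^\alpha_1(I)$
$$
D_my=D_{mm_0}y_0=D_{m_0}y_0=y.
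$$

Finally let $e$ and $e'$ be two numberings. Then
$$
\Sigma(\phi_e)_*=\Sigma(\phi_e\phi_{e'})_*=\Sigma(\phi_{e'}\phi_{e'})_*=\Sigma(\phi_{e'})_*.
$$
The outer equalities come from the second step, with intermediate weight $(e')^2w$ on $J$. The middle one comes from \eqref{eq:slide} on comparing both $e$ and $e'$ with $\max(e,e')$. The fourth power in the definition of a numbering ensures \eqref{eq:ratio} in every case.
\end{proof}

\begin{corollary}
\label{cor:exact}
The presheaf $A^\alpha_a$ is exact along every function $R\leq w^{-o(1)}$.
\end{corollary}

\begin{proof}
A weight-preserving map whose fibres have at most $w^{-o(1)}$ elements has a numbering of type $(a+\ep,a)$ for all $\ep>0$: number each fibre consecutively, starting at $\lceil L\rceil$. As $A^\alpha_a$ is the direct limit of the $A^\alpha_{a+\ep}$, such maps have transfers on $A^\alpha_a$ itself. Let $T=\{(j,c',c):0\leq c'<c\leq R(j)\}$. Define $S\colon A^\alpha_a(J_{<R})\to A^\alpha_a(J_{\leq R})$ by pulling back to $T$ using $c'$ and transferring using $c$. The properties in Proposition \ref{prop:transfer} give the usual identities for partial sums, $dSy=y$ and $Sdy=y-y|_{c=0}$, and exactness follows.
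\end{proof}

\subsection{Improving the size of a homology class}

The next result is the centre of the proof. At an arbitrarily small cost in the H\"older exponent it replaces a class of size $w$ by one of size $w^s$, and it does so naturally.

\begin{proposition}
\label{prop:improve}
Let $\alpha<\gamma<1$ and $s\geq1$. The map of presheaves $A^\gamma_1\to A^\alpha_1$ factors as
$$
A^\gamma_1\xrightarrow{\ \rho\ }A^\alpha_s\longrightarrow A^\alpha_1,
$$
where the second map is induced by inclusion.
\end{proposition}

For trivial $G$ the three presheaves coincide and there is nothing to prove. We may therefore assume Theorem \ref{thm:local} for trivial $G$, in all degrees. Put
$$
t=\frac{5s}{\gamma-\alpha},\qquad b=1+\gamma t,\qquad\zeta=w^t.
$$
Write $\cE=\cA^\gamma_1=\cU\rtimes\cD$, where $\cU$ consists of the gauge transformations $(\id,u)$ and $\cD$ of the diffeomorphisms $(f,1)$. We need three normal subpresheaves of $\cE$. Let $\cS$ consist of the families with sparse support and let $\cT=\cS\cap\cU$. Let $\cN\subset\cU$ consist of the families with $|u_i|\leq w_i^{b+\ep}$ for some $\ep>0$ and almost all $i$.

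Apply Lemma \ref{lem:balls} to the supports of finitely many elements of $\cS(I)$. Let $J\to I$ be the set of all the resulting balls, with the weights pulled back from $I$. Identifying each ball with the unit ball by a translation and a dilation gives an injective homomorphism
\begin{equation}
\label{eq:iota}
\iota\colon\cA^\gamma_b(J)\to\cS(I)
\end{equation}
whose image contains the given elements. Indeed the radii are $w^{t+o(1)}$, so the rescaling multiplies $C^{\gamma+\ep}$ seminorms by $w^{\pm t(\gamma+\ep)+o(1)}$, and we are free to decrease the H\"older exponent towards $\gamma$. It follows that $\cS(I)$ has no reduced homology below degree $k$, and that $\cT\subset\cN$. Since $b-4s-\alpha t=1+s$, the same formula defines a homomorphism
\begin{equation}
\label{eq:iotaprime}
\iota'\colon\cA^\gamma_{b-4s}(J)\to\cA^\alpha_s(I).
\end{equation}
In particular $\cS\subset\cA^\alpha_s$.

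\begin{lemma}
\label{lem:quotient}
For $A=A^\alpha_s$ or $A^\alpha_1$ the map from $B(\cE/\cS)$ to a point is an $A$-equivalence.
\end{lemma}

\begin{proof}
The kernel of $\cE/\cS\to\cE/\cN\cS$ is $\cN/\cT$. Using Lemma \ref{lem:colours} define
\begin{equation}
\label{eq:cutoff}
h(u,c)=\exp(\chi_c\log u).
\end{equation}
If $u\in\cN$ then
$$
\|h(u,c)\|_{\gamma+\ep}=O\big(\|u\|_{\gamma+\ep}+|u|\zeta^{-\gamma-\ep}\big),
$$
so taking $\ep$ small shows that $h(u,c)\in\cN$. The formula is pointwise, so it descends to $\cN/\cT$. Also $h(u,c)$ and $h(u,c+1)$ agree outside a sparse family. By Proposition \ref{prop:contract} and Corollary \ref{cor:exact}, the map $B(\cE/\cS)\to B(\cE/\cN\cS)$ is an $A$-equivalence.

It remains to show that the middle term of
$$
1\to\cU/\cN\to\cE/\cN\cS\to\cD/(\cD\cap\cS)\to1
$$
has acyclic sections. The groups $\cD(I)$ and $(\cD\cap\cS)(I)$ are acyclic, by the case of trivial $G$ and \eqref{eq:iota}, and hence so is their quotient. An iterated commutator of $m$ elements of $\cU(I)$ has supremum norm $O(w^m)$, so $(\cU/\cN)(I)$ is nilpotent. Taking pointwise powers and roots shows that it is torsion-free and divisible. Such a group has a finite central series whose factors are $\QQ$-vector spaces, and it is therefore acyclic.
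\end{proof}

\begin{lemma}
\label{lem:invariant}
The map $H_k(\cS(I))\to A^\alpha_s(I)$ is invariant under conjugation by $\cE(I)$.
\end{lemma}

\begin{proof}
For $\cD(I)$ this is clear, as $\cD\subset\cA^\alpha_s$. Let $g\in\cU(I)$, and consider a class $\iota_*y$ with $y\in A^\gamma_b(J)$. Let $\bar g$ be the constant, indexed by $J$, given by the values of $g$ at the centres of the balls. On the rescaled unit balls $\bar g^{-1}g$ has $C^{\gamma+\ep}$ norm at most $w^{b+\ep}$, for some $\ep>0$. Cutting off its logarithm at a radius which tends to zero sufficiently slowly, we obtain an element of $\cA^\gamma_b(J)$ which agrees with it on any given shrinking balls. Consequently
\begin{equation}
\label{eq:constant}
g\cdot\iota_*y=\iota_*(\bar g\cdot y).
\end{equation}

Put $M=\lceil w^{-s}\rceil$ and $v=\exp(M^{-1}\log g)$. Then $v$ lies in both $\cU(I)$ and $\cA^\alpha_s(I)$. The argument just given applies to $v$ and $\iota'$, and $v$ acts trivially on $A^\alpha_s(I)$. So
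\begin{equation}
\label{eq:root}
\iota'_*(\bar v\cdot Y)=\iota'_*Y\qquad\text{for all }Y\in A^\gamma_{b-4s}(J).
\end{equation}

Let $p\colon J_{\leq M}\to J$ be the projection. Let $y'$ be the result of acting on $p^*y$ by the constant whose value at $(j,c)$ is $\bar v_j^{\,c}$. The function $M+c$ is a numbering of type $(b,b-4s)$, so we can define $Y=p_!(y'|_{c<M})$. By Proposition \ref{prop:transfer} we have $\bar v\cdot Y=p_!(y'|_{c>0})$ and hence
$$
\bar v\cdot Y-Y=\bar g\cdot y-y\qquad\text{in }A^\gamma_{b-4s}(J).
$$
Now apply $\iota'_*$ and use \eqref{eq:constant} and \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Let $C$ be the kernel of the map from the reduced chains of $B\cE$ onto those of $B(\cE/\cS)$. As $\cS$ has no reduced homology below degree $k$, the Hochschild--Serre spectral sequence shows that $C$ has no homology below degree $k$ and that $H_kC$ is the presheaf of coinvariants $(H_k\cS)_\cE$. The reduced homology of $\cE$ also vanishes below degree $k$. So Lemma \ref{lem:quotient} implies that restriction
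$$
\Hom(A^\gamma_1,A)\to\Hom((H_k\cS)_\cE,A)
$$
is bijective for $A=A^\alpha_s$ and for $A=A^\alpha_1$. In the first case surjectivity and Lemma \ref{lem:invariant} extend $H_k\cS\to A^\alpha_s$ to a map $\rho$. In the second, injectivity shows that the composite of $\rho$ with $A^\alpha_s\to A^\alpha_1$ is induced by inclusion.
\end{proof}

\subsection{Subdivision and summation}

We can now complete the induction.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Changing the weight we may take $a=1$. A class in $A^\alpha_1(I)$ comes from a class $[z]\in A^\gamma_1(I)$ for some $\alpha<\gamma<1$. Here $z$ is a cycle on a finite $k$-dimensional semi-simplicial set $Z$ with a map to $B\cA^\gamma_1(I)$. Choose representatives of the finitely many families involved. Making them trivial for finitely many $i$, we may assume that for every $i$ they are close to the identity and satisfy the relations imposed by $Z$. Choose $r_i\to0$ so that their supports lie in $B(0,r_i)$.

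We regard a simplex of the classifying space as a tuple $(y_0,\dots,y_q)$ modulo simultaneous right multiplication. Join nearby automorphisms $(f,u)$ and $(f',u')$ by the path
$$
\lambda\mapsto\big((1-\lambda)f+\lambda f',\ \exp(\lambda\log(u'u^{-1}))u\big).
$$
This rule commutes with right multiplication. By iterated coning it associates to each simplex of $Z$, with vertices $(f_\nu,u_\nu)$, a map $p\mapsto E_i(p)$ on $\Delta^q$, compatibly with faces. If $(f,u)=E_i(p)E_i(p')^{-1}$ then
\begin{equation}
\label{eq:lipschitz}
\begin{aligned}
\sup|Df-1|&=O\big(|p-p'|\max_\nu\sup|Df_\nu-1|\big),\\
\|u\|_\beta&=O\big(|p-p'|\max_\nu\|u_\nu\|_\beta\big).
\end{aligned}
\end{equation}
The first estimate is immediate. For the second, note that a coned simplex in $G$ is a Lipschitz function of $p$ with values in the $C^r$ functions of its vertices, for any $r$, and equals $1$ when all the vertices do. This follows by induction on $q$, because the dependence of the path above on its starting point carries a factor $1-\lambda$.

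Triangulate $|Z|\times[0,\infty)$ in the standard way, with the $m$th barycentric subdivision at height $m$ and all vertices at integer heights. Call the result $K$. It is locally finite, and $z$ is the boundary of an infinite chain $c$ on $K$. Let $m(\sigma)$ be the least height of a vertex of the simplex $\sigma$. There are constants $C$ and $\theta<1$ such that at most $C^{m+1}$ simplices have $m(\sigma)\leq m$, and such that the projection of $\sigma$ to its simplex of $Z$ has diameter $O(\theta^{m(\sigma)})$. Give $I\times K_q$ the weight $w_i\theta^{m(\sigma)/2}$. This makes $I\times K$ a semi-simplicial weighted set.

We need the supports to shrink as the height increases. Choose $1\leq N_i\to\infty$ and put $r_{i,m}=r_iN_i/(N_i+m)$. Let $\vartheta_{i,m}$ be a diffeomorphism which is supported in $B(0,2r_{i,m-1})$, is dilation by $r_{i,m}/r_{i,m-1}$ on $B(0,r_{i,m-1})$, and has derivative $1+O(1/(N_i+m))$. Label the vertex $(p,m)$ by
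$$
\vartheta_{i,m}\cdots\vartheta_{i,1}E_i(p).
$$
The ratio of the labels along an edge is $E_i(p)E_i(p')^{-1}$, rescaled by $r_{i,m}/r_i$ and possibly multiplied by $\vartheta_{i,m+1}^{\pm1}$. The rescaling costs a factor of at most $1+m$ in the H\"older norm. By \eqref{eq:lipschitz} these ratios form an element of $\cA^\gamma_1(I\times K_1)$. So we have a map of semi-simplicial presheaves
$$
I\times K\to B\cA^\gamma_1
$$
extending the given map on $I\times Z$.

Choose $s\geq2$ with $C^4\theta^{s/2}\leq1$. Enumerating the simplices in order of height, starting at $\lceil L_i\rceil$, gives numberings of type $(s,1)$ for the projections $\pi\colon I\times K_q\to I$. The map $\rho$ of Proposition \ref{prop:improve} is a reduced class in $H^k(B\cA^\gamma_1;A^\alpha_s)$. Its pullback is represented by a cocycle $\omega\in A^\alpha_s(I\times K_k)$, and by naturality
$$
\sum_\sigma z(\sigma)\,\omega|_{I\times\{\sigma\}}=\rho[z].
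$$

It remains to justify Stokes' formula for the infinite chain $c$. Let $T$ contain, for each $(k+1)$-simplex $\sigma$ and each $\nu$, as many copies of $(\sigma,\nu)$ as the least non-negative residue of $(-1)^\nu c(\sigma)$. Map $T$ to $K_k$ by taking the $\nu$th face. Pull $\omega$ back to $I\times T$ and transfer it to $A^\alpha_1(I)$. If we partition $T$ according to $c(\sigma)$, $\nu$ and the number of the copy, Proposition \ref{prop:transfer} and the cocycle identity show that the result is zero. On the other hand $\partial c=z$, so the fibre of $T$ over a $k$-simplex $\sigma$ has cardinality congruent to $z(\sigma)$ modulo $\ell$. Thus $T$ is the disjoint union of $\ell$ sets which are isomorphic over $K_k$ and a finite set representing $z$. The former contribute $\ell$ equal terms, whose sum is zero. The latter contributes the image of $\rho[z]$ in $A^\alpha_1(I)$, which is the class we began with. Hence $A^\alpha_1(I)=0$.
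\end{proof}

\section{The isomorphism theorem for closed manifolds}
\label{sec:global}

We now prove Theorem \ref{thm:main}. Let $\Gamma$ be the identity component of $\Aut^\alpha(Q)$. The homotopy fibre in the theorem is the same for all open subgroups and $B\Gamma$ is simply connected. By the Serre spectral sequence it is therefore enough to show that $B\Gamma^\delta\to B\Gamma$ is a homology isomorphism.

\subsection{Reduction to the gauge directions}

Let $\Gamma_q$ be the group of families $(y_p)_{p\in\Delta^q}$ of elements of $\Gamma$ which all cover the same diffeomorphism and which are H\"older on $\Delta^q\times X$ of some exponent greater than $\alpha$. These form a simplicial group with $\Gamma_0=\Gamma^\delta$. Let $D$ be the image of $\Gamma$ in $\Diff^1(X)$. By smoothing, the kernel of $\Gamma_\bullet\to D^\delta$ is weakly equivalent to the singular complex of the kernel of $\Gamma\to D$. Hence $B\Gamma_\bullet$ is the homotopy pullback of $B\Gamma\to BD$ along $BD^\delta\to BD$. By Theorem \ref{thm:tsuboi} the map $B\Gamma_\bullet\to B\Gamma$ is a homology isomorphism. So Theorem \ref{thm:main} follows from the next Proposition.

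\begin{proposition}
\label{prop:global}
The map $B\Gamma_0\to B\Gamma_\bullet$ is a homology isomorphism.
\end{proposition}

\subsection{Bounded families}

Let $\cE_q(I)$ be the group of \emph{bounded} families in $\Gamma_q$, two families being identified if they agree for almost all $i$. Bounded means that the diffeomorphisms lie in a compact subset of $\Diff^1(X)$ and that, in a fixed finite system of trivialisations over compact sets, the $G$-valued functions have values in a compact set and are uniformly H\"older of some exponent greater than $\alpha$.

In this section sparseness is taken with $\zeta=w$. We use the analogues of the normal subgroups of Section \ref{sec:local}. Let $\cS\subset\cE_0$ consist of the families with sparse support. Let $\cT_q\subset\cE_q$ consist of the gauge transformations which are trivial outside $\Delta^q\times Z_i$ for some sparse family $(Z_i)$. Let $\cN_q\subset\cE_q$ consist of the gauge transformations within uniform distance $O(w^{\alpha+\ep})$ of the identity for some $\ep>0$. Lemma \ref{lem:balls} shows that $\cT_q\subset\cN_q$. As coefficients we take
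$$
A(I)=\FF^I/\{\text{functions of finite support}\},
$$
which is clearly exact along every $R$.

\begin{proof}[Proof of Proposition \ref{prop:global}]
Consider the commutative square
$$
\begin{array}{ccc}
B\cE_0&\longrightarrow&B\cE_\bullet\\
\downarrow&&\downarrow\\
B(\cE_0/\cT_0)&\longrightarrow&B(\cE_\bullet/\cT_\bullet).
\end{array}
$$
We show that the left, right and bottom maps are $A$-equivalences.

Apply Lemma \ref{lem:balls} to finitely many elements of $\cS(I)$. On each ball use normal coordinates and the radial trivialisation of a smooth connection on $Q$. As in \eqref{eq:iota} we obtain an injective homomorphism $\cA^\alpha_\alpha(J)\to\cS(I)$ whose image contains these elements. The only new point is that their diffeomorphisms have derivatives tending to $1$. This holds because the derivatives are equicontinuous and equal to $1$ near the boundaries of the shrinking balls. By Theorem \ref{thm:local} the group $\cS(I)$ is acyclic. So is $(\cS/\cT_0)(I)$, which is the corresponding group for trivial $G$. Hence both $B\cE_0(I)$ and $B(\cE_0/\cT_0)(I)$ map by homology isomorphisms to $B(\cE_0/\cS)(I)$, and the left map is an $A$-equivalence.

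The logarithm identifies the simplicial set $\cT_\bullet(I)$ with a simplicial vector space. This is a module over the simplicial ring of polynomial functions on simplices, in whose $\pi_0$ we have $1=0$. So $\cT_\bullet(I)$ is contractible, and the right map is a weak equivalence on sections.

Next fix $q$ and consider
$$
B(\cE_q/\cT_q)\to B(\cE_q/\cN_q)\to B(\cE_0/\cN_0),
$$
where the second map is evaluation at a vertex, which we take as the origin of $\Delta^q$. Proposition \ref{prop:contract} applies to both maps. For the first use \eqref{eq:cutoff}, which preserves $\cN_q$ by the same estimate as before. For the second take $R=\lceil1/w\rceil$ and
$$
h(u,c)_p=u_{(c/R)p}.
$$
This is well defined on the kernel, and consecutive values differ by $O(w^\beta)$ for some $\beta>\alpha$, so they agree modulo $\cN_q$. Thus both maps are $A$-equivalences. Comparing with the case $q=0$ shows that $B(\cE_0/\cT_0)\to B(\cE_q/\cT_q)$ is an $A$-equivalence for every $q$, and hence so is the bottom map.

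It follows that $H^*(B\cE_\bullet,B\cE_0;A)=0$. Let $\omega$ be an $\FF$-valued cocycle and $z$ a cycle of the same degree for the pair $(B\Gamma_\bullet,B\Gamma_0)$. Applying $\omega$ to each member of a family gives a natural cocycle for $(B\cE_\bullet,B\cE_0)$ with values in $A$. Its class is zero, so it vanishes on every relative cycle over every $I$. Take $I$ infinite and evaluate on the constant family $z$. We find that the constant function $\omega(z)$ has finite support, so $\omega(z)=0$. As $\FF$ is a field, the relative homology vanishes.
\end{proof}

\section{Caloron classes of flat bundles}
\label{sec:classes}

In this last section we show that finite coefficients are essential, whatever the value of $\alpha$. Let $X$ be connected and oriented, let $G=U(N)$ and keep the notation $\Gamma$ for the identity component of $\Aut^\alpha(Q)$. Following \cite{HMV}, the caloron transform of a $\Gamma$-bundle $P\to M$ is the $G$-bundle
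$$
\widetilde P=P\times_\Gamma Q\longrightarrow Y=P\times_\Gamma X.
$$
Integrating its Chern class $c_k$ over the fibre defines an integral caloron class $\varsigma_{2k-n}\in H^{2k-n}(B\Gamma;\mathbb Z)$. The following is Bott's vanishing theorem in the H\"older setting. The mollifying argument is a familiar one; compare the extension of the Godbillon--Vey class in \cite{HK}.

\begin{proposition}
\label{prop:bott}
If $k\alpha\geq n$ then $\varsigma_{2k-n}$ vanishes in $H^{2k-n}(B\Gamma^\delta;\RR)$.
\end{proposition}

\begin{proof}
Rational homology is generated by closed oriented manifolds. So let $P$ be flat over such a manifold $M$ of dimension $2k-n$. Then $Y$ is a $C^1$ manifold with finitely many charts $(m,x)$ in which the transition functions $g_{ab}$ of $\widetilde P$ depend only on $x$ and are H\"older of exponent $\beta>\alpha$. Choose $C^1$ functions $\rho_a$, supported in the charts, with $\sum\rho_a^2=1$. The associated vector bundle is the image of the projection $(\rho_a\rho_bg_{ab})$. Mollify the $g_{ab}$ in $x$ at scale $\ep$, keeping this matrix Hermitian, and let $\Pi$ be its spectral projection for the eigenvalues near one.

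Use the metric $dm^2+\ep^{-2}dx^2$ in each chart. At any given point the $1$-jet of $\Pi$ is within $O(\ep^\beta)$ of that of the projection obtained by freezing the $g_{ab}$ at this point. The latter has the form $VV^*$ with $V^*dV=\sum\rho_ad\rho_a=0$, so its curvature is zero. Hence the curvature $\Pi\,d\Pi\,d\Pi$ is $O(\ep^\beta)$. The total volume is $O(\ep^{-n})$, so $\int_Yc_k=O(\ep^{k\beta-n})$, which tends to zero.
\end{proof}

Now let $Q$ be trivial and $N\geq k\geq n/\alpha$. By Bott periodicity there is a $U(N)$-bundle on $S^{2k}$ with $c_k=\pm(k-1)!$. Pull it back by a map $S^{2k-n}\times X\to S^{2k}$ of degree one. The result is trivial on each fibre $X$, so it is the caloron transform of a gauge group bundle. As $2k-n\geq2$ the base is simply connected, and we obtain a $\Gamma$-bundle on which $\varsigma_{2k-n}$ takes the value $\pm(k-1)!$. Combining this with Theorem \ref{thm:main} and Proposition \ref{prop:bott} gives the following analogue of the phenomenon found by Bott and Heitsch \cite{BH} for Pontryagin classes of foliations.

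\begin{corollary}
Let $Q=X\times U(N)$ and $N\geq k\geq n/\alpha$. The real caloron class $\varsigma_{2k-n}$ is non-zero on $B\Gamma$ and zero on $B\Gamma^\delta$, while its reduction modulo any prime $\ell\geq k$ is non-zero on $B\Gamma^\delta$. In particular the homotopy fibre in Theorem \ref{thm:main} has reduced integral homology groups which are $\QQ$-vector spaces, and they are not all zero.
\end{corollary}

\end{document}
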